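\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Construction of quantum-proof extractors\\
with seed length $\log n+O(1)$\\ from ordinary hash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Hm}{H_{\min}}
\newcommand{\Ft}{\mathbf{F}_2}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\pfend}{\hfill$\Box$\par\smallskip}
\allowdisplaybreaks[1]

\begin{document}
\maketitle

\begin{abstract}
From linear hash functions and an expander graph, we construct
a strong extractor secure against quantum side information.
It has error $\epsilon$, loses $\gamma n+O(\log(1/\epsilon))$ bits
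of the min-entropy of an $n$-bit source, and uses a seed of
$\log n+\gamma^{-O(1)}\log(1/\epsilon)$ bits.
For fixed $\gamma$, error and entropy rate below one, this seed length is
optimal up to an additive constant.
The main tool is a comparison theorem for blockwise hashing,
stated through the Gallager function.
\end{abstract}

\section{Introduction}
Privacy amplification \cite{bbcm} turns a string $X$ that is partly
known to an eavesdropper, called Eve, into a shorter key of which she
knows almost nothing. The legitimate users apply to $X$ a function
selected by a public random seed. A family of functions that works
whenever the $n$-bit string $X$ has min-entropy at least $k$ given
Eve's information is called a strong extractor. Its costs are the seed
length $d$ and the entropy loss $k-m$, where $m$ is the key length.
Every nontrivial extractor with error $\epsilon$ has
$d\ge\log(n-k)+2\log(1/\epsilon)-O(1)$ \cite{rt}.
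When Eve is classical and $\epsilon$ is fixed, explicit constructions
come close to this bound. For $k$ proportional to $n$,
Zuckerman \cite{zuck} extracted any fixed fraction of the entropy with
$d=\log n+O(1)$. Dvir et~al.\ \cite{dkss} extracted $k-o(k)$ bits with
$d=O(\log n)$.

In quantum key distribution, however, Eve holds a quantum system, and a
classical extractor can then fail \cite{gkkrw}.
Two-universal and almost two-universal hash functions remain secure
\cite{renner,tssr}, but their seeds are as long as the key.
De et~al.\ \cite{dpvr} proved that Trevisan's extractor is secure.
It extracts almost all the entropy with
$d=O(\log^2(n/\epsilon)\log m)$, or a polynomially small fraction of it
with $d=O(\log n)$. Ben-Aroya and Ta-Shma \cite{bt} extracted
$\Omega(n)$ bits with a logarithmic seed when the entropy rate exceeds
$1/2$. Recently Cheng and Wu \cite{cw} extracted $\Omega(n)$ bits at
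every fixed entropy rate with $d=O(\log(n/\epsilon))$, where the
constant depends on the rate.

These bounds do not reach the leading term $\log n$ for long keys, and
those with a logarithmic seed give up at least a constant fraction of
the entropy. Chung et~al.\ \cite[Sec.~1]{ccvw} asked whether
quantum-proof extractors with $d=(1+\alpha)\log n$ for small $\alpha$,
or with a logarithmic seed and sublinear entropy loss, exist at
all.\footnote{The main result of that preprint was later withdrawn.
We use nothing from it except the questions.}

In this paper, we give an explicit quantum-proof extractor with
\begin{align*}
d&\le \log n+\gamma^{-O(1)}\log(1/\epsilon),\\
m&\ge k-\gamma n-2\log(1/\epsilon)-O(1)
\end{align*}
for all $\gamma,\epsilon\in(0,1/2]$ (Theorem \ref{thm:main}).
It attains Zuckerman's classical parameters against a quantum Eve.
It also answers both questions with one construction, for sources of
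linear or slightly sublinear entropy, because it can have
$d=(1+o(1))\log n$ and $m=(1-o(1))k$ at the same time.
The main step is a quantum-proof condenser whose seed length does not
depend on $n$ (Theorem \ref{thm:cond}).
To our knowledge, neither object was known to exist.

Our key tool comes from the wiretap codes of Hayashi and Matsumoto
\cite{hm}. They attach a random hash function to a given encoder,
average a moment of order $1+u$ over the hash function, and bound Eve's
information by a Gallager function in which the hash function no longer
appears. For small $u$ this function is governed by Shannon quantities,
and still it gives exponentially small bounds.
We use this idea with $u$ inversely proportional to a block length.
Theorem \ref{thm:gal} says that, as measured by the Gallager function,
a blockwise random linear combination of given strings is almost as
good as every fixed linear combination of them.
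It is then enough to prepare a short list of linear maps such that, for
each source, some combination of them has high von Neumann entropy.
We obtain this list from the monotone expanders of Bourgain and
Yehudayoff \cite{by}.

We also use other earlier ideas.
Enlarging a seed with bits taken from the source is due to
\cite{nz,sz}, and alternating this with condensing is due to
\cite{guv}. Classical condensers with constant seed length were derived
from sum-product and incidence theorems in \cite{bkssw,raz,zuck}.
Random linear combinations were used as mergers in \cite{lrvw}.
Monotone maps were used for dimension expanders in \cite{ds}, and
dimension expanders for classical linear condensers in \cite{lz}.
The proof of Lemma \ref{lem:vn} is modeled on the decoding of direct
product codes \cite{ijkw}, and that of Theorem \ref{thm:gal} uses the
R\'enyi chain rule of \cite{dfr}.

Section \ref{sec:pre} gives the definitions and the main theorem.
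Section \ref{sec:ext} builds the extractor from the condenser, and
Sec.\ \ref{sec:cond} builds the condenser.
The comparison theorem for the Gallager function is proved in
Sec.\ \ref{sec:gal}. Section \ref{sec:concl} discusses the limitations.

\section{Preliminary}\label{sec:pre}
Logarithms are to the base $2$, and $\Ex$ denotes the expectation.
Eve's system $E$ has an arbitrary finite dimension.
A cq operator is a finite family $\rho=(\rho_x)$ of positive
semidefinite operators on $E$. We write $\rho_E=\sum_x\rho_x$, and call
$\rho$ a state if $\Tr\rho_E=1$. For a function $F$, let
$\rho^F_z=\sum_{x:F(x)=z}\rho_x$. Define
\[
g(\rho)=\min\{\Tr\sigma \mid \sigma\ge\rho_x \text{ for all } x\}.
\]
The min-entropy of a state is $\Hm(X|E)=-\log g(\rho)$. It is at most
the von Neumann entropy $H(X|E)$. It decreases by at most $b$ if we
give Eve a $b$-bit function of $X$, or if we delete $b$ bits of $X$.
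For these and other standard facts on entropies, see \cite{toma}.

\begin{definition}
A family $(f_y)_{y\in\{0,1\}^d}$ of maps from $\{0,1\}^n$ to
$\{0,1\}^m$ is a (quantum-proof strong) $(k,\epsilon)$-extractor if
\[
\Ex_y \frac12\sum_z\bigl\|\rho^{f_y}_z-2^{-m}\rho_E\bigr\|_1\le\epsilon
\]
for every state with $\Hm(X|E)\ge k$, where the seed $y$ is uniform.
It is explicit if it is computable in time polynomial in $n+d$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property.
Let $0<\gamma\le1/2$, let $n,m,\lambda$ be positive integers, and let
$k\le n$ satisfy $m\le k-\gamma n-2\lambda-6$. Then there is an
explicit $(k,2^{-\lambda})$-extractor from $n$ bits to $m$ bits with
seed length at most $\log n+\gamma^{-c}\lambda$.
\end{theorem}

\begin{remark}
For fixed $\gamma$ and $\lambda$ the seed length is $\log n+O(1)$.
For $\gamma=(\log n)^{-1/(2c)}$ and $\lambda\le(\log n)^{1/3}$ it is
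$(1+o(1))\log n$, and we can take $m=(1-o(1))k$ for every
$k\ge n/(\log n)^{1/(4c)}$.
\end{remark}

We use the hash functions of Krawczyk \cite{kraw}. The next lemma is a
form of the leftover hash lemma of \cite{renner,tssr}. We include the
proof because the coefficient of $\log n$ matters.

\begin{lemma}\label{lem:hash}
There is an absolute constant $c_0\ge1$ such that, for $1\le r\le n$
and $\lambda\ge1$, there is an explicit
$(r+2\lambda,2^{-\lambda})$-extractor from $n$ bits to $r$ bits with
seed length at most $\min\{2n,\lceil\log n\rceil+c_0(r+\lambda)\}$.
\end{lemma}

\pf Multiply $x$ by an $r\times n$ Toeplitz matrix $T$. Draw its
$n+r-1$ parameters uniformly, or from a $2^{-r-2\lambda}$-biased
distribution, which takes $\log n+O(r+\lambda)$ random bits
\cite{nn,abnnr}. For nonzero $x$ and $z$, the bit $z^{\top}Tx$ is a
nonzero linear form in the parameters. Hence
$\Pr[Tx=0]\le2^{-r}(1+4^{-\lambda})$.

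Let $\sigma$ attain $g=g(\rho)$, and put $\tau=(\rho_E+\sigma/g)/2$ and
$\tilde S=\tau^{-1/4}S\tau^{-1/4}$. H\"older's inequality gives
$\|S\|_1\le\|\tilde S\|_2$ for $S$ supported on the support of $\tau$.
Therefore
\begin{align*}
&\Ex\Bigl(\sum_z\|\rho^T_z-2^{-r}\rho_E\|_1\Bigr)^2\\
&\le 2^r\,\Ex\sum_z\Tr(\tilde\rho^T_z)^2-\Tr\tilde\rho_E^2\\
&\le 2^r\sum_x\Tr\tilde\rho_x^2+4^{-\lambda}\Tr\tilde\rho_E^2
\le 2^{r+1}g+2\cdot4^{-\lambda},
\end{align*}
where we used $\rho_x\le2g\tau$ and $\rho_E\le2\tau$.
If $g\le2^{-r-2\lambda}$, this is at most $4\cdot4^{-\lambda}$. \pfend

Next we recall the Gallager function. For $0<s<1$ put $p=1/(1-s)$ and
$u=p-1$, and define
\[
G_s(\rho)=\inf_\sigma\Bigl(\sum_x
\Tr(\sigma^{-s/2}\rho_x\sigma^{-s/2})^p\Bigr)^{1/p},
\]
where $\sigma$ runs over positive definite operators of trace one.
For a classical $E$ this is $\sum_e(\sum_x\rho(x,e)^{1/(1-s)})^{1-s}$.
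If in addition $X$ is uniform on $\mathcal L$, it is the quantity
$|\mathcal L|^{-s}\exp\bar\phi$ of \cite{hm}. We have
\begin{align}
G_s(\rho)&\le g(\rho)^s \quad\text{if } \Tr\rho_E\le1,\label{eq:G1}\\
\sum_x\Tr\rho_xT_x&\le L^sG_s(\rho)\label{eq:G2}
\end{align}
whenever $0\le T_x\le I$ and $\sum_xT_x\le LI$.
Ineq.\ (\ref{eq:G1}) follows from the monotonicity of the sandwiched
R\'enyi entropy in its order. Ineq.\ (\ref{eq:G2}) is the data
processing inequality for the sandwiched R\'enyi divergence between
$\rho$ and $I\otimes\sigma$, applied to the test $(T_x)$.

We need three more known results.

\begin{proposition}\label{prop:cont} \cite[Lemma B.9]{dfr}
For a state $\nu$ on a $b$-bit variable $Z$, define $H_p(Z|E)$ by
\[
2^{-uH_p(Z|E)}=\sum_z\Tr(\nu_E^{-s/2}\nu_z\nu_E^{-s/2})^p.
\]
If $u<1/\log(1+2^{b+1})$, then
\[
0\le H(Z|E)-H_p(Z|E)\le u\log^2(1+2^{b+1}).
\]
\end{proposition}

\begin{proposition}\label{prop:dr} \cite{dr}
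Suppose that a state satisfies $\rho_z\le\sigma+\Delta_z$ with
$\sigma,\Delta_z\ge0$. Put $K_z=\sigma^{1/2}(\sigma+\Delta_z)^{-1/2}$
and $\rho'_z=K_z\rho_zK_z^*$. Then $\rho'_z\le\sigma$,
$\Tr\rho'_E\le1$, and
$\sum_z\|\rho_z-\rho_z'\|_1\le(8\sum_z\Tr\Delta_z)^{1/2}$.
\end{proposition}

By a monotone map on $[N]=\{1,\dots,N\}$ we mean a strictly increasing
map from a subset of $[N]$ to $[N]$.

\begin{proposition}\label{prop:by} \cite{by}
There are absolute constants $d_0$ and $\delta_0>0$ such that for every
$N$ there are explicit monotone maps $\psi_1,\dots,\psi_{d_0}$ on $[N]$
with $|\bigcup_a\psi_a(S)|\ge(1+\delta_0)|S|$ for all $S\subset[N]$ of
size at most $N/2$.
\end{proposition}

Bounded values of $N$ are covered by the maps with one-point domains.

\section{Construction of an extractor}\label{sec:ext}
In this section we derive Theorem \ref{thm:main} from the following
condenser, which will be constructed in Sec.\ \ref{sec:cond}.

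\begin{theorem}\label{thm:cond}
There is an absolute constant $c_1\ge2$ with the following property.
Let $0<\gamma\le1/2$, let $\lambda$ be a positive integer, and let
$n\ge\gamma^{-c_1}\lambda$ and $\gamma n<k\le n$. Then there is an
explicit family $(C_A)$ of linear maps from $n$ bits to $m$ bits, with
$k-\gamma n\le m\le k$ and a seed $A$ of at most $\gamma^{-c_1}\lambda$
bits, such that the following holds. For every state $\rho$ with
$\Hm(X|E)\ge k$ there are states $\omega^A$ with
$g(\omega^A)\le2^{-m+\gamma n}$ and
\[
\Ex_A\frac12\sum_z\|\rho^{C_A}_z-\omega^A_z\|_1\le2^{-\lambda}.
\]
\end{theorem}

\subsection{The extractor}
In each round we condense the source, cut off a block, hash this block,
and append the hash value to the seed. The seed bits used for hashing
stay independent of the remaining source, so the $\log n$ bits
required by Lemma \ref{lem:hash} are paid only once.

For $j\ge1$ put $\gamma_j=\gamma/(8j^2)$, $\lambda_j=\lambda+j+2$, and
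\[
a_j=\lceil\gamma_j^{-c_1}\lambda_j\rceil,\quad
d_j=\Bigl\lceil c_2\gamma^{-c_1}\lambda
\Bigl(1+\frac1{2c_0}\Bigr)^j\Bigr\rceil .
\]
Since $a_j/(\gamma^{-c_1}\lambda)$ is bounded by a polynomial in $j$,
we can fix the absolute constant $c_2$ so that $d_j\ge8c_0a_j$ for all
$j$. Let $j^*$ be the first index with $d_{j^*}\ge2n$. Put
$L_{j^*}=2\lambda_{j^*}$, and for $j<j^*$ put
\[
L_j=L_{j+1}+3\gamma_jn+2\lambda_j+1 .
\]

For $1\le m\le k-L_j$ we define a map $\Ext_j(k,m)$ from $n$ bits to $m$
bits with a seed of $\lceil\log n\rceil+d_j$ bits. Short inputs are
padded with zeros, and a component ignores the seed bits that it does
not need. For $j=j^*$ we use Lemma \ref{lem:hash} with error
$2^{-\lambda_j}$. For $j<j^*$ we put $r=\min\{m,d_{j+1}-d_j+a_j\}$ and
proceed as follows.
\begin{enumerate}
\item Split the seed into $A$, of $a_j$ bits, and the rest $S$.
\item Apply Theorem \ref{thm:cond} with $\gamma_j$, $\lambda_j$, $k$,
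and write $C_A(X)=(X',B)$, where $B$ has
$r+2\lambda_j+\lceil\gamma_jn\rceil$ bits.
\item Hash $B$ to an $r$-bit string $R$ by Lemma \ref{lem:hash}, with
seed $S$ and error $2^{-\lambda_j}$.
\item Output $R$. If $r<m$, also output the value of
$\Ext_{j+1}(k',m-r)$ on $X'$ with seed $(S,R)$, where
$k'=k-r-L_j+L_{j+1}$.
\end{enumerate}
Step 2 is possible because $a_j\le n$ for $j<j^*$ and $k\ge r+L_j$.
Step 3 is possible because
\[
c_0(r+\lambda_j)\le d_j/2+3c_0a_j\le d_j-a_j .
\]
In Step 4, if $r<m$ then $(S,R)$ has exactly
$\lceil\log n\rceil+d_{j+1}$ bits, and $m-r\le k'-L_{j+1}$.
There are $O(\log n)$ rounds, so the construction is explicit.

\subsection{Evaluation of the error and the entropy loss}
We show by downward induction that $\Ext_j(k,m)$ is a
$(k,6\cdot2^{-\lambda_j})$-extractor. This is clear for $j=j^*$.
Let $j<j^*$. If we replace $\rho^{C_A}$ by $\omega^A$, and
$\rho_E$ by $\omega^A_E$ in the ideal state, the error changes by at
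most $2\cdot2^{-\lambda_j}$. Fix $A$. In the state $\omega^A$ we have
\[
\Hm(B|X'E)\ge r+2\lambda_j,\quad \Hm(X'|E)\ge k'.
\]
By the first inequality, the joint state of $S,R,X',E$ is within trace
distance $2^{-\lambda_j}$ of the state in which $(S,R)$ is uniform and
independent of $X'E$. In the latter state the induction hypothesis
applies. It shows that $S$, $R$ and the output of $\Ext_{j+1}$ are
jointly uniform and independent of $E$, up to the error
$6\cdot2^{-\lambda_{j+1}}=3\cdot2^{-\lambda_j}$. The errors add up to
$6\cdot2^{-\lambda_j}$, as claimed.

Thus $\Ext_1$ has error at most $2^{-\lambda}$ and seed length
$\log n+\gamma^{-O(1)}\lambda$. For $j<j^*$, the inequality $a_j\le n$
implies $2\lambda_j+3\le\gamma_jn$. Hence
\[
L_1=2\lambda_1+\sum_{j<j^*}(3\gamma_jn+2\lambda_j+3)
\le2\lambda+6+\gamma n .
\]
This proves Theorem \ref{thm:main}.

\section{Construction of a condenser}\label{sec:cond}
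In this section we prove Theorem \ref{thm:cond}.
Put $\eta=\gamma/100$ and $\beta=\eta^2/40$.

\subsection{The condenser}
For a monotone map $\psi$, let $M_\psi$ be the matrix whose $(i,i')$
entry is $1$ if $\psi(i)=i'$ and $0$ otherwise. Let $M_a$ be the
matrices of the maps in Proposition \ref{prop:by}, and put
\begin{align*}
W_0=\frac I2+\frac1{4d_0}\sum_a\bigl[&M_a+M_a^\top+(I-M_aM_a^\top)\\
&+(I-M_a^\top M_a)\bigr].
\end{align*}
This matrix is symmetric, stochastic and positive semidefinite.
By Cheeger's inequality, its spectral gap is at least an absolute
constant. Choose $\kappa=O(\log(1/\beta))$, independent of $N$, so that
$W=W_0^\kappa$ has norm at most $\beta$ on the vectors of sum zero.
The matrix $4d_0W_0$ is a sum of $6d_0$ matrices of monotone maps, and
compositions of monotone maps are monotone. So we obtain a list $\Psi$
of $(6d_0)^\kappa$ monotone maps with
\begin{equation}
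\Ex_{\psi\in\Psi}M_\psi=\alpha W,\quad \alpha=(2/3)^\kappa.
\label{eq:mix}
\end{equation}

We fix the parameters
\begin{gather*}
r=\lceil1/(\alpha\beta^2)\rceil,\quad R=\lceil2/\beta^2\rceil,\quad
t=r\lceil64R/\eta\rceil,\\
w=\lceil16(2\log(1/\beta)+1)/\eta\rceil,\quad N=\lceil n/(tw)\rceil,\\
\ell=\lceil1/\eta\rceil,\quad q=\ell^2,\quad J=2\lambda+4,\quad
\Lambda=4Jq .
\end{gather*}
The numbers $|\Psi|$, $t$, $w$ and $q$ are $\gamma^{-O(1)}$.
By taking $c_1$ large, we may assume that $tNw\le2n$,
$\Lambda q+4J\le\eta n$ and $17+\log n\le\eta n$.
Let $m$ be the largest multiple of $\Lambda q$ with
$m\le k-\eta n-4J$. Then $m\ge k-2\eta n>0$.

Pad $x$ with zeros and arrange it as an array of $w$-bit symbols
$x_{j,i}$, with rows $j\in[t]$ and columns $i\in[N]$. We set
$x_{j,\psi(i)}=0$ when $\psi(i)$ is undefined. For $j\in[t]$,
$\psi\in\Psi$ and $l\in[w]$, the \emph{elementary map} sends $x$ to the
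$N$-bit string whose $i$-th bit is the $l$-th bit of $x_{j,\psi(i)}$.

Cut $[m]$ into consecutive intervals of length $N$, the last one
possibly shorter. Let $Y_1,\dots,Y_D$ be all the maps into $\Ft^m$ that
write the value of one elementary map into one interval, truncated if
necessary, and zeros elsewhere. We have $D\le(tw)^2|\Psi|$.

Finally we hash these strings blockwise. Cut each $Y_\tau(x)$ into
$\Lambda$ blocks of $b=m/\Lambda$ bits, and each block into $q$ words.
Let $Y^{(l)}(x)$ be the column vector of the $Dq$ words in the $l$-th
blocks. The seed $A=(A_1,\dots,A_\Lambda)$ consists of independent
uniform $q\times Dq$ matrices over $\Ft$, and
\begin{equation}
C_A(x)=\bigl(A_1Y^{(1)}(x),\dots,A_\Lambda Y^{(\Lambda)}(x)\bigr).
\label{eq:cond}
\end{equation}
The seed length is $\Lambda Dq^2\le\gamma^{-c_1}\lambda$ for large $c_1$.

\subsection{Evaluation of the von Neumann entropy}
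We use the Hilbert space of families $v=(v_x)$ of operators on $E$,
with $\|v\|^2=\sum_x\Tr v_x^*v_x$. The vector $v$ represents the cq
operator $vv^*=(v_xv_x^*)$. An operator-valued function $T$ of $x$ acts
by $(Tv)_x=T(x)v_x$.

\begin{lemma}\label{lem:vn}
If $\Hm(X|E)\ge\eta n$, then some linear combination $F$ of elementary
maps has $H(F(X)|E)\ge(1-\eta)N$.
\end{lemma}

\pf Suppose not. We shall modify the state without losing much
min-entropy, and then predict most symbols of $X$ from a few rows and
from the earlier symbols in their own rows.

\emph{Step 1: tests.}
Divide the rows into $r$ groups of equal size. Let
$\xi=(\xi_1,\dots,\xi_r)$ have independent components
$\xi_a=(j_a,\psi_a)$, each uniform on the product of the $a$-th group
and $\Psi$. Put
\[
U_i=(x_{j_a,\psi_a(i)})_{a\in[r]}\in\Ft^{rw},\quad
F_i=\langle h,U_i\rangle,
\]
where $h$ is uniform on $\Ft^{rw}$. For fixed $\xi$ and $h$, the map
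$F=(F_i)_{i\in[N]}$ is a combination of elementary maps. By the chain
rule and strong subadditivity,
$\Ex_{\xi,h,i}H(F_i|U_{<i}E)<1-\eta$.
A bit whose optimal guessing probability is $(1+\delta)/2$ has
conditional entropy at least $1-\log(1+\delta)\ge1-2\delta$.
Hence there are Hermitian contractions $O_{i,\xi,h}(U_{<i})$ such that
\[
T_{i,\xi}=\Ex_h(-1)^{\langle h,U_i\rangle}O_{i,\xi,h}(U_{<i}),\quad
T=\Ex_{i,\xi}T_{i,\xi}
\]
satisfy $\langle v^0,Tv^0\rangle>\eta/2$, where $v^0_x=\rho_x^{1/2}$.
Regard $T_{i,\xi}$ as a function of $U_{<i}$ and $U_i$.
For every fixed $U_{<i}$, Parseval's identity gives
\begin{equation}
\sum_{U_i\in\Ft^{rw}}T_{i,\xi}^2=\Ex_hO_{i,\xi,h}^2\le I.
\label{eq:pars}
\end{equation}

\emph{Step 2: an approximate eigenvector.}
Let $M=(I+T)/2$ and $\mu_l=\langle v^0,M^lv^0\rangle$. Since
$0\le M\le I$, the ratios $\varrho_l=\mu_{l+1}/\mu_l$ are nondecreasing
and lie in $[1/2+\eta/4,1]$. The variance of $M$ in the unit vector
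$M^lv^0/\sqrt{\mu_{2l}}$ is
$\varrho_{2l}(\varrho_{2l+1}-\varrho_{2l})$. These variances have sum
at most $1/2$. Thus for some $l<R$ this unit vector, which we call $v$,
satisfies
\begin{equation}
\|Tv-\theta v\|\le\sqrt{2/R}\le\beta,\quad
\theta=2\varrho_{2l}-1\ge\eta/2 .\label{eq:eig}
\end{equation}

We can write $M^l=\Ex K$, where $K$ is a random contraction depending
on $x$ only through at most $lr$ rows. If $\sigma$ attains $g(\rho)$,
then by convexity
\[
M(x)^l\rho_xM(x)^l\le\Ex\sum_yK(y)\sigma K(y)^*,
\]
where $y$ runs over the contents of those rows. The right hand side
does not depend on $x$, and its trace is at most $2^{lrNw}g(\rho)$.
Since $\mu_{2l}\ge4^{-l}$, the state $vv^*$ satisfies
\begin{equation}
H(X|E)\ge\Hm(X|E)\ge\eta n-3RrNw .\label{eq:low}
\end{equation}

\emph{Step 3: a test for each position.}
Put $f(i)=\Ex_\xi T_{i,\xi}v$, and let $f_a(i,\xi_a)$ be the
conditional expectation of $T_{i,\xi}v$ given $\xi_a$.
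Since the $\xi_a$ are independent, Bessel's inequality gives, for every
$i$,
\begin{equation}
\sum_{a=1}^r\Ex\|f_a(i,\xi_a)-f(i)\|^2\le1 .\label{eq:bessel}
\end{equation}

Consider a position $e=(j,i')$ whose row lies in the $a$-th group.
Let $\Ex^e$ be the average over the pairs $(i,\psi)$ with
$\psi(i)=i'$. By (\ref{eq:mix}), the index $i$ has weight $W_{ii'}$ in
this average. Draw independent copies $\xi^1,\dots,\xi^R$ of $\xi$,
the same for all positions, and define
\[
B_e=\frac1R\sum_{o=1}^R\Ex^e\,T_{i,\xi^o[j,\psi]},
\]
where $\xi^o[j,\psi]$ is $\xi^o$ with its $a$-th component replaced by
$(j,\psi)$. We claim that any two consecutive vectors among
\[
B_ev,\quad \Ex^ef_a(i,(j,\psi)),\quad \Ex^ef(i),\quad Tv
\]
have mean square distance at most $\beta^2$, the mean being over the
copies and a uniform $e$. For the first pair, the bound is $1/R$,
because $B_ev$ is an average of $R$ independent samples of norm at
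most one. For the second pair, observe that for uniform $i'$ the pair
$(i,\psi)$ is uniform conditioned on $\psi(i)$ being defined.
This event has probability $\alpha$, so convexity and (\ref{eq:bessel})
give the bound $1/(\alpha r)$. For the third pair, use
$\Ex^ef(i)=\sum_iW_{ii'}f(i)$, $Tv=\Ex_if(i)$, and the choice of $W$.

We can therefore fix the copies so that, by (\ref{eq:eig}),
\begin{equation}
\bigl(\Ex_e\|B_ev-\theta v\|^2\bigr)^{1/2}\le4\beta.\label{eq:pred}
\end{equation}
Call the at most $Rr$ rows occurring in the copies \emph{marked}.

\emph{Step 4: the entropy of each symbol.}
Let $P_e(x)$ be the spectral projection of $|B_e(x)|$ for the
eigenvalues larger than $\beta$, and put $\delta_e=\|(I-P_e)v\|^2$.
We have $\theta\sqrt{\delta_e}\le\|B_ev-\theta v\|+\beta$, so
(\ref{eq:pred}) gives
\[
\Ex_e\delta_e\le(5\beta/\theta)^2\le\eta^2/16 .
\]
Let $e$ lie in an unmarked row, and let $V_e$ consist of the marked
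rows and the symbols preceding $e$ in its row. Because $\psi$ is
increasing, $B_e$ depends only on $x_e$ and $V_e$. Moreover, $x_e$
enters each of its terms only as the $a$-th coordinate of $U_i$.
By (\ref{eq:pars}) and the operator convexity of the square, for fixed
$V_e$ we have
\[
\sum_{x_e}P_e\le\beta^{-2}\sum_{x_e}B_e^2\le\beta^{-2}I .
\]
The test $P_e$ accepts the state $vv^*$ with probability $1-\delta_e$.
If $X_e$ is replaced by an independent uniform symbol, it accepts with
probability at most $2^{-w}\beta^{-2}$. The data processing inequality
for the relative entropy yields
\[
w-H(X_e|V_eE)\ge(1-\delta_e)(w-2\log(1/\beta))-1 .
\]
Thus $H(X_e|V_eE)\le w(\delta_e+\eta/16)$. By the chain rule and strong
subadditivity,
\[
H(X|E)\le RrNw+tNw\,\eta/8\le RrNw+\eta n/4 .
\]
This contradicts (\ref{eq:low}), since $4RrNw\le\eta n/8$. \pfend

Now suppose that $\Hm(X|E)\ge m+\eta n$. We fill the intervals of $[m]$
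one at a time by Lemma \ref{lem:vn}, each time giving Eve the contents
of the earlier intervals. The min-entropy stays at least $\eta n$.
Truncation does not increase the difference between the length and the
entropy, and $N\lceil m/N\rceil\le2n$. Hence some linear combination
$F$ of $Y_1,\dots,Y_D$ satisfies
\begin{equation}
H(F(X)|E)\ge m-2\eta n .\label{eq:good}
\end{equation}

\subsection{Evaluation of the min-entropy}
The combination $F$ in (\ref{eq:good}) depends on the state, and only
its von Neumann entropy is large. We first split the state into parts,
on each of which some combination has large min-entropy.
The next lemma is a variant of the substate theorem \cite{jrs}, proved
by the pinching inequality \cite{pinch}. Its second claim allows us to
apply it repeatedly.

\begin{lemma}\label{lem:split}
Let $v$ be a unit vector, and let $F$ be a map into $\{0,1\}^m$ with
$H(F(X)|E)\ge m-\Delta$ in the state $\rho=vv^*$.
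Then $v=v'+v''$, where
\begin{gather*}
\|v'\|\le1/2,\quad g(v'v'^*)\le4g(\rho),\\
g\bigl((v''v''^*)^F\bigr)\le m\,2^{-m+4\Delta+17}.
\end{gather*}
\end{lemma}

\pf Let $\sigma$ attain $g=g(\rho)$. Round the nonzero eigenvalues of
$\sigma/g+\rho_E$ up to powers of two, and call the result
$\tau=\sum_i2^{-i}\Pi_i$. Then $\Tr\tau\le4$, $\rho_x\le g\tau$ and
$\rho^F_z\le\rho_E\le\tau$. We work on the support of $\tau$.
Put $\hat\rho_z=\sum_i\Pi_i\rho^F_z\Pi_i$ and $\Theta=2^{4\Delta+12}$.
Let $P_z$ project onto the positive part of
$\hat\rho_z-\Theta2^{-m}\tau$, and put $v'_x=P_{F(x)}v_x$.

Since $P_z$ commutes with $\tau$, we have $v'_xv'^*_x\le g\tau$, which
is the second claim.

By data processing and $\tau\ge\rho_E$, the relative entropy of
$(\hat\rho_z)_z$ with respect to $(2^{-m}\tau)_z$ is at most $\Delta$.
These operators commute, so it is a classical relative entropy.
Its negative terms have sum at least $-3$, because
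$y\log y\ge-3/4$. Therefore $\|v'\|^2\log\Theta\le\Delta+3$, which is
the first claim.

For the last claim, pinch by the $4m$ projections obtained by summing
the $\Pi_i$ over the residue classes of $i$ modulo $4m$. This gives
$\rho^F_z\le4m(\hat\rho_z+S_z)$, where $S_z$ is the sum of
$\Pi_i\rho^F_z\Pi_{i'}$ over distinct congruent $i,i'$.
For $i<i'$, such a term has norm at most $2^{-(i+i')/2}$ and rank at
most $\Tr\Pi_i$. Hence
\[
\|S_z\|_1\le2\Tr\tau\sum_{l\ge1}2^{-2ml}\le16\cdot2^{-2m}.
\]
Every operator $(I-P_z)\rho^F_z(I-P_z)$ is thus bounded by
\[
4m\Bigl(\Theta2^{-m}\tau+\sum_{y}(I-P_y)|S_y|(I-P_y)\Bigr),
\]
whose trace is at most $4m(4\Theta+16)2^{-m}\le32m\Theta2^{-m}$. \pfend

Let $\rho$ be a state with $\Hm(X|E)\ge k$, and let
$v^0_x=\rho_x^{1/2}$. We construct vectors $v^j$ with
\[
\|v^j\|\le2^{-j},\quad g(v^jv^{j*})\le4^j2^{-k},
\]
and stop as soon as $\|v^j\|\le2^{-J}$. Until then we have $j<J$, and
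the normalized state of $v^j$ has min-entropy at least
$k-4J\ge m+\eta n$. Choose $F^j$ for this state by (\ref{eq:good}), and
split $v^j=v^{j+1}+y^j$ by Lemma \ref{lem:split}, after scaling.
Then $\rho^j=y^jy^{j*}$ has trace at most one, and
\begin{equation}
g\bigl((\rho^j)^{F^j}\bigr)\le2^{-m+9\eta n}.\label{eq:part}
\end{equation}

Here we use the Gallager function. Put $s=1/(1+\ell b)$.
Theorem \ref{thm:gal} in the next section, with (\ref{eq:G1}),
(\ref{eq:part}) and $m/\ell\le\eta n$, shows that
\begin{equation}
\Ex_AG_s\bigl((\rho^j)^{C_A}\bigr)\le2^{s(-m+21\eta n)}
\label{eq:usegal}
\end{equation}
for every $j$. The maps $F^j$ no longer appear.

Let $L=2^{m-22\eta n}$. For each $A$, let $\epsilon_A$ be the maximum
of $\sum_z\Tr\rho^{C_A}_zT_z$ under the constraints $0\le T_z\le I$ and
$\sum_zT_z\le LI$, and let $(T^A_z)$ attain it. The formula
\[
\|v\|_T^2=\Ex_A\sum_x\Tr v_x^*T^A_{C_A(x)}v_x
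\]
defines a seminorm with $\|v\|_T\le\|v\|$ and
$\|v^0\|_T^2=\Ex_A\epsilon_A$. By (\ref{eq:G2}) and (\ref{eq:usegal}),
\[
\|y^j\|_T^2\le2^{-s\eta n}\le2^{-\Lambda/(2q)}=4^{-J}.
\]
The vector $v^0$ is the sum of at most $J$ vectors $y^j$ and a
remainder of norm at most $2^{-J}$. Hence
$(\Ex_A\epsilon_A)^{1/2}\le(J+1)2^{-J}$.

By semidefinite programming duality, for each $A$ there are
$\sigma,\Delta_z\ge0$ with $\rho^{C_A}_z\le\sigma+\Delta_z$ and
\[
L\Tr\sigma+\sum_z\Tr\Delta_z=\epsilon_A\le1 .
\]
Take $\rho'$ from Proposition \ref{prop:dr}, and put
$\omega^A_z=\rho'_z+(1-\Tr\rho'_E)2^{-m}\rho_E$. This is a state with
$g(\omega^A)\le2/L\le2^{-m+\gamma n}$. Its trace distance from
$\rho^{C_A}$ is at most $\sqrt{8\epsilon_A}$, and
\[
\Ex_A\sqrt{8\epsilon_A}\le\sqrt8\,(J+1)2^{-J}\le2^{-\lambda}.
\]
This proves Theorem \ref{thm:cond}.

\section{Comparison theorem in terms of the Gallager function}
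\label{sec:gal}
It remains to prove the theorem behind (\ref{eq:usegal}).
It holds for arbitrary maps $Y_\tau$ and arbitrary cq operators.

\begin{theorem}\label{thm:gal}
Let $\ell\ge4$ be an integer, $q=\ell^2$, $b$ a positive multiple of
$q$, and $m=\Lambda b$. Let $Y_1,\dots,Y_D$ be any maps into $\Ft^m$,
and define $C_A$ by (\ref{eq:cond}). Then, for every cq operator $\rho$
and every linear combination $F$ of $Y_1,\dots,Y_D$,
\[
\Ex_AG_s(\rho^{C_A})\le2^{12sm/\ell}\,G_s(\rho^F),
\quad s=\frac1{1+\ell b}.
\]
\end{theorem}

\pf We first compare the von Neumann entropies in one block.
Let $Y$ be a vector of $Dq$ words of $b/q$ bits, in any joint state
with a system $E'$. Let $A_0$ be a fixed $q\times Dq$ matrix and $A_1$
a uniform one. We claim that
\begin{equation}
\Ex_{A_1}H(A_1Y|E')\ge H(A_0Y|E')-2b/\ell .\label{eq:local}
\end{equation}
Let $e_1,\dots,e_q$ be the rows of $A_0$, let $h_1,h_2,\dots$ be
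independent uniform rows, and put
\begin{align*}
\varphi(i,j)&=\Ex H(h_1Y,\dots,h_iY,e_1Y,\dots,e_jY|E'),\\
a(i,j)&=\varphi(i+1,j)-\varphi(i,j)\in[0,b/q].
\end{align*}
The rows $h_{i+1}$ and $h_{i+1}+e_{j+1}$ are both uniform, and they
span the same space as $h_{i+1}$ and $e_{j+1}$. Strong subadditivity
therefore gives
$2\varphi(i+1,j)\ge\varphi(i+1,j+1)+\varphi(i,j)$, that is,
\[
\varphi(i+1,j+1)-\varphi(i+2,j)\le a(i,j)-a(i+1,j).
\]
Put $i=o+q-j-2$, and sum over $0\le j<q$ and $1\le o\le\ell$.
The left hand side telescopes in $j$ and the right hand side in $o$, so
\[
\sum_{o=1}^\ell\bigl[\varphi(o,q)-\varphi(o+q,0)\bigr]\le b .
\]
Since $\varphi(o,q)\ge\varphi(0,q)$ and
$\varphi(o+q,0)\le\varphi(q,0)+b/\ell$, we obtain (\ref{eq:local}).

We next pass to the moments of order $p=1+u$, where $u=1/(\ell b)$.
We may assume $\rho\ne0$. Fix a positive definite $\sigma$ of trace
one, and put $\tilde\rho_x=\sigma^{-s/2}\rho_x\sigma^{-s/2}$.
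For a function $Z$ of $x$, let
\[
Q(Z)=\sum_z\Tr(\tilde\rho^Z_z)^p .
\]
For another function $B$ of $x$, define as in \cite{dfr} the state
\[
\nu_x=Q(B)^{-1}(\tilde\rho^B_{B(x)})^{u/2}\,\tilde\rho_x\,
(\tilde\rho^B_{B(x)})^{u/2}.
\]
It does not depend on $Z$, and $\nu^B_y=(\tilde\rho^B_y)^p/Q(B)$.
Since $ps=u$, substitution in the definition of $H_p$ gives
\begin{equation}
Q(Z,B)=Q(B)\,2^{-uH_p(Z|BE)_\nu}.\label{eq:chain}
\end{equation}

The $l$-th block of $F$ is $Z_0=A_0Y^{(l)}$ for a fixed matrix $A_0$.
We replace the blocks of $F$ by those of $C_A$, one at a time.
At the $l$-th step, fix $A_1,\dots,A_{l-1}$, let $B$ consist of all the
current blocks other than the $l$-th, and let $Z_1=A_lY^{(l)}$.
With the entropies taken in the state $\nu$, we have
\begin{align}
\Ex_{A_l}Q(Z_1,B)
&\le Q(B)\,2^{9ub/\ell}\,\Ex_{A_l}2^{-uH(Z_1|BE)}\label{eq:c1}\\
&\le Q(B)\,2^{10ub/\ell}\,2^{-u\Ex_{A_l}H(Z_1|BE)}\label{eq:c2}\\
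&\le Q(B)\,2^{12ub/\ell}\,2^{-uH(Z_0|BE)}\label{eq:c3}\\
&\le 2^{12ub/\ell}\,Q(Z_0,B).\label{eq:c4}
\end{align}
Here (\ref{eq:c1}) and (\ref{eq:c4}) follow from (\ref{eq:chain}) and
Proposition \ref{prop:cont}, because $\log(1+2^{b+1})\le3b<1/u$.
Ineq.\ (\ref{eq:c2}) is Hoeffding's lemma for a variable in $[0,b]$,
with $u^2b^2=ub/\ell$.
Ineq.\ (\ref{eq:c3}) is (\ref{eq:local}) with $E'=BE$, which applies
because $\nu$ does not depend on $A_l$.

After $\Lambda$ steps we get $\Ex_AQ(C_A)\le2^{12um/\ell}Q(F)$.
The concavity of $y\mapsto y^{1/p}$ now gives
\[
\Ex_AG_s(\rho^{C_A})\le\bigl(\Ex_AQ(C_A)\bigr)^{1/p}
\le2^{12sm/\ell}Q(F)^{1/p}.
\]
Taking the infimum over $\sigma$ completes the proof. \pfend

\section{Conclusion}\label{sec:concl}
We constructed a quantum-proof condenser whose seed length is
independent of the source length, and combined it with ordinary hash
functions. At a fixed entropy rate and error, the resulting extractor
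obtains any fixed fraction of the entropy with a seed only a constant
number of bits longer than the classical lower bound.
With a seed of $(1+o(1))\log n$ bits it obtains all but a vanishing
fraction.

The construction has two limitations. Its loss is measured relative to
$n$, so it answers the questions of \cite{ccvw} only for
$k\ge n/(\log n)^{\delta}$, where $\delta>0$ is a small absolute
constant. Also, the coefficient of $\log(1/\epsilon)$ in the seed length
is a large power of $1/\gamma$, whereas the classical optimum is $2$.
We do not know whether a quantum eavesdropper forces this coefficient
to grow as $\gamma\to0$.

\begin{thebibliography}{99}
\bibitem{bbcm} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and
U.~M. Maurer, ``Generalized privacy amplification,''
\emph{IEEE Trans. Inform. Theory}, vol.~41, 1995.
\bibitem{rt} J.~Radhakrishnan and A.~Ta-Shma, ``Bounds for dispersers,
extractors, and depth-two superconcentrators,''
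\emph{SIAM J. Discrete Math.}, vol.~13, 2000.
\bibitem{zuck} D.~Zuckerman, ``Linear degree extractors and the
inapproximability of Max Clique and Chromatic Number,''
\emph{Theory of Computing}, vol.~3, 2007.
\bibitem{dkss} Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan,
``Extensions to the method of multiplicities, with applications to
Kakeya sets and mergers,'' \emph{SIAM J. Comput.}, vol.~42, 2013.
\bibitem{gkkrw} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz, and
R.~de~Wolf, ``Exponential separations for one-way quantum communication
complexity, with applications to cryptography,'' in \emph{Proc. STOC},
2007.
\bibitem{renner} R.~Renner, ``Security of quantum key distribution,''
Ph.D. dissertation, ETH Zurich, 2005.
\bibitem{tssr} M.~Tomamichel, C.~Schaffner, A.~Smith, and R.~Renner,
``Leftover hashing against quantum side information,''
\emph{IEEE Trans. Inform. Theory}, vol.~57, 2011.
\bibitem{dpvr} A.~De, C.~Portmann, T.~Vidick, and R.~Renner,
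``Trevisan's extractor in the presence of quantum side information,''
\emph{SIAM J. Comput.}, vol.~41, 2012.
\bibitem{bt} A.~Ben-Aroya and A.~Ta-Shma, ``Better short-seed
quantum-proof extractors,'' \emph{Theoret. Comput. Sci.}, vol.~419, 2012.
\bibitem{cw} K.~Cheng and R.~Wu, ``Matrix samplers and quantum-proof
extractors: Their correspondence and almost-optimal constructions,''
arXiv:2610.37122, 2026.
\bibitem{ccvw} K.-M. Chung, G.~Cohen, T.~Vidick, and X.~Wu,
``Quantum-proof extractors: Optimal up to constant factors,''
arXiv:1605.04194v1, 2016.
\bibitem{hm} M.~Hayashi and R.~Matsumoto, ``Construction of wiretap
codes from ordinary channel codes,'' in \emph{Proc. IEEE ISIT}, 2010.
\bibitem{by} J.~Bourgain and A.~Yehudayoff, ``Expansion in
$\mathrm{SL}_2(\mathbb R)$ and monotone expanders,''
\emph{Geom. Funct. Anal.}, vol.~23, 2013.
\bibitem{nz} N.~Nisan and D.~Zuckerman, ``Randomness is linear in
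space,'' \emph{J. Comput. Syst. Sci.}, vol.~52, 1996.
\bibitem{sz} A.~Srinivasan and D.~Zuckerman, ``Computing with very weak
random sources,'' \emph{SIAM J. Comput.}, vol.~28, 1999.
\bibitem{guv} V.~Guruswami, C.~Umans, and S.~Vadhan, ``Unbalanced
expanders and randomness extractors from Parvaresh--Vardy codes,''
\emph{J. ACM}, vol.~56, 2009.
\bibitem{bkssw} B.~Barak, G.~Kindler, R.~Shaltiel, B.~Sudakov, and
A.~Wigderson, ``Simulating independence: New constructions of
condensers, Ramsey graphs, dispersers, and extractors,''
\emph{J. ACM}, vol.~57, 2010.
\bibitem{raz} R.~Raz, ``Extractors with weak random seeds,'' in
\emph{Proc. STOC}, 2005.
\bibitem{lrvw} C.-J. Lu, O.~Reingold, S.~Vadhan, and A.~Wigderson,
``Extractors: Optimal up to constant factors,'' in \emph{Proc. STOC},
2003.
\bibitem{ds} Z.~Dvir and A.~Shpilka, ``Towards dimension expanders over
finite fields,'' \emph{Combinatorica}, vol.~31, 2011.
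\bibitem{lz} X.~Li and Y.~Zhong, ``Explicit directional affine
extractors and improved hardness for linear branching programs,'' in
\emph{Proc. CCC}, 2024.
\bibitem{ijkw} R.~Impagliazzo, R.~Jaiswal, V.~Kabanets, and
A.~Wigderson, ``Uniform direct product theorems: Simplified, optimized,
and derandomized,'' \emph{SIAM J. Comput.}, vol.~39, 2010.
\bibitem{dfr} F.~Dupuis, O.~Fawzi, and R.~Renner, ``Entropy
accumulation,'' \emph{Commun. Math. Phys.}, vol.~379, 2020.
\bibitem{toma} M.~Tomamichel, \emph{Quantum Information Processing with
Finite Resources}. Springer, 2016.
\bibitem{kraw} H.~Krawczyk, ``New hash functions for message
authentication,'' in \emph{Proc. EUROCRYPT}, 1995.
\bibitem{nn} J.~Naor and M.~Naor, ``Small-bias probability spaces:
Efficient constructions and applications,'' \emph{SIAM J. Comput.},
vol.~22, 1993.
\bibitem{abnnr} N.~Alon, J.~Bruck, J.~Naor, M.~Naor, and R.~M. Roth,
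``Construction of asymptotically good low-rate error-correcting codes
through pseudo-random graphs,'' \emph{IEEE Trans. Inform. Theory},
vol.~38, 1992.
\bibitem{dr} N.~Datta and R.~Renner, ``Smooth entropies and the quantum
information spectrum,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, 2009.
\bibitem{jrs} R.~Jain, J.~Radhakrishnan, and P.~Sen, ``A property of
quantum relative entropy with an application to privacy in quantum
communication,'' \emph{J. ACM}, vol.~56, 2009.
\bibitem{pinch} M.~Hayashi, ``Optimal sequence of quantum measurements
in the sense of Stein's lemma in quantum hypothesis testing,''
\emph{J. Phys. A}, vol.~35, 2002.
\end{thebibliography}

\end{document}
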